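\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}_{+}(\R)}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\SO}{\mathrm{SO}(2)}
\newcommand{\Diff}{\mathrm{Diff}_{+}^{\omega}}

\begin{document}

\begin{center} {\bf THE COVERING GROUPS OF $\PSL$ GENERATE\\ A FREE AMALGAM IN $\Diff(S^1)$} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract:} {\Small We show that the finite covering groups of $\PSL$, acting on the circle, generate their free product amalgamated over the rotation group. This answers a question from the problem list of Nariman and Yazdi. More generally, the amalgam of the universal cover of $\PSL$ and the affine group over the translations acts faithfully on the line, which confirms an expectation of Kitano, Mitsumatsu and Morita.}

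\vspace{1cm}

By a theorem going back to Lie (cf.\ [G]), a connected Lie group acting faithfully and transitively on the circle is either the rotation group $\SO$ or the $k$-fold covering group $G_k$ of $\PSL$ for some $k\geq 1$. All the groups $G_k$ lie in $\Diff(S^1)$ and contain $\SO$. Thurston's real analytic cycles with varying Godbillon--Vey invariant are obtained by gluing flat bundles for different $G_k$ along rotations. To treat such constructions systematically, Tsuboi [Ts] introduced the free product of all the $G_k$ amalgamated over $\SO$; see [KMM] for an account.

\medskip

Does Tsuboi's group act faithfully? For two factors $G_k$ and $G_l$, this is Question 8.6 in [NY]. Kitano, Mitsumatsu and Morita [KMM, \S 5] use a similar group acting on the line, namely the amalgam of $\widetilde{\mathrm{PSL}}(2,\R)$ with the group generated by the translations and the dilations by $2$ and $3$. They describe its map to $\Diff(\R)$ as ``presumably injective''.

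\medskip

We settle both questions, for all coverings and all real dilations at once. Let $T$ be the group of translations of $\R$.

\medskip

{\bf Theorem 0.1. (Main Theorem)} The natural homomorphism
$$\widetilde{\mathrm{PSL}}(2,\R)*_{T}\Aff\longrightarrow \Diff(\R)$$
is injective.

\medskip

The corresponding statement on the circle reads as follows.

\medskip

{\bf Theorem 0.2.} The subgroup $\Gamma\leq\Diff(S^1)$ generated by $G_1,G_2,G_3,\ldots$ is the free product of these groups amalgamated over $\SO$. In particular, $\langle G_k,G_l\rangle = G_k*_{\SO}G_l$ whenever $k\neq l$.

\medskip

It is not known whether $\Diff(S^1)$ satisfies the Tits alternative, nor whether the square of its rational Euler class vanishes (for the latter, see [KMM]). We do not resolve these two problems, but Theorem 0.2 decides them for $\Gamma$.

\medskip

{\bf Corollary 0.3.} Every subgroup of $\Gamma$ is virtually solvable or contains a non-Abelian free group. The square of the Euler class is zero in the cohomology $H^4(\Gamma;\Q)$ of the discrete group $\Gamma$.

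\medskip

A word in the groups $G_k$ is a composition of automorphisms of the unit disc and power maps $z\mapsto z^r$. The closest earlier results concern compositions of {\em translations} and power maps. White [W] proved that $x+1$ and $x^p$ generate a free group for an odd prime $p$. This was extended by Adeleke, Glass and Morley [AGM], and then by Cohen [C] to all positive rational exponents. Panazzolo [P] obtained normal forms in the groupoid generated by $\mathrm{PSL}(2,\C)$ and the exponential, and generalized Cohen's theorem by means of a theorem of Ax. We borrow from him this use of Ax's theorem to handle irrational exponents.

\medskip

The main difficulty lies in the rational exponents. Cohen's theorem does not apply, since our M\"obius maps have no common fixed point. Instead, we attach a graph to the function field of every algebraic curve and prove by descent that it is a forest. A minimal circuit forces the curve to have many automorphisms, and these automorphisms in turn produce a smaller circuit.

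\medskip

{\bf Basic Notations:} We write $\D$ for the open unit disc and $\cM$ for the group of M\"obius maps preserving $\D$. For $c>0$, let $e_c(x)=\exp(2\pi i cx)$. Let $P_c$ be the group of all $f\in\Diff(\R)$ such that $e_c\circ f=M\circ e_c$ for some $M\in\cM$. Such an $f$ belongs to $T$ if and only if $M(0)=0$. Thus $P_1=\widetilde{\mathrm{PSL}}(2,\R)$, and $P_c=A^{-1}P_1A$ for every affine map $A$ of slope $c$. For an integer $k\geq 1$, the group induced by $P_k$ on $S^1=\R/\Z$ is $G_k$.

\medskip

A {\em function field} is the field $L$ of meromorphic functions on a compact connected Riemann surface. All subfields of $L$ are assumed to contain $\C$ strictly, so they are function fields of finite index in $L$. All automorphisms are over $\C$, and we view them also as automorphisms of the surface. The compositum of two subfields $F,K$ is denoted by $FK$. The {\em degree} of $u\in L\backslash\C$ is $[L:\C(u)]$.

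\medskip

Graphs may have multiple edges. A {\em circuit} is a non-trivial closed path without repeated edges or vertices, and a {\em forest} is a graph without circuits.

\vspace{1cm}

\begin{center} {\bf 1. Preliminary Results} \end{center}

\bigskip

Let $L$ be a function field. We consider three equivalence relations on $L\backslash\C$. The respective classes of a function $u$ are
\begin{align*}
\underline{u}&=\{\eta u \ : \ \eta\in\C,\ |\eta|=1\},\\
[u]&=\{M(u) \ : \ M\in\cM\},\\
\langle u\rangle&=\{v\in L \ : \ v^q=\eta u^p \ \text{for some integers } p,q\geq 1 \text{ and some } |\eta|=1\}.
\end{align*}

Let $\cG(L)$ be the bipartite graph whose vertices of the first type are the classes $[u]$, whose vertices of the second type are the classes $\langle u\rangle$, and in which each class $\underline{u}$ is an edge joining $[u]$ to $\langle u\rangle$. The edges of degree at most $d$ form a subgraph $\cG_d(L)$. The group $\Aut(L)$ acts on these graphs and preserves the types of vertices. If $E$ is a subfield of $L$, then $\cG(E)$ is naturally a subgraph of $\cG(L)$.

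\medskip

Our aim is to show that $\cG(L)$ is a forest. We start with the local picture at a vertex of the first type.

\medskip

{\bf Lemma 1.1.} Let $u\in L\backslash\C$.

a) Let $\sigma\in\Aut(L)$ satisfy $\sigma u=\zeta u$, where $\zeta\neq 1$ is a root of unity. Then $\sigma$ fixes $[u]$, and $\underline{u}$ is the only edge at $[u]$ fixed by $\sigma$.

b) A finite group $H\leq\Aut(L)$ which fixes $[u]$ also fixes an edge at $[u]$.

\medskip

{\bf Proof.} The map $\underline{M(u)}\mapsto M^{-1}(0)$ is a bijection from the set of edges at $[u]$ onto $\D$. An automorphism $h$ fixing $[u]$ satisfies $hu=M_h(u)$ for a unique $M_h\in\cM$, and under this bijection it acts on $\D$ as $M_h^{-1}$. Part a) follows because a non-trivial rotation about $0$ fixes no other point of $\D$. Part b) follows because a finite group of isometries of the hyperbolic plane has a fixed point. $\square$

\medskip

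We now fix some notation for circuits. A circuit in $\cG(L)$ has $2n$ edges, $n\geq 1$, represented in cyclic order by functions $u_j,v_j$, $j\in\Z/n\Z$, with
$$[u_j]=[v_j],\qquad u_{j+1}^{\,q_j}=\eta_j v_j^{\,p_j}.$$
We put
$$K_j=\C(u_j)=\C(v_j),\qquad V_j=\C(v_j^{\,p_j})=\C(u_{j+1}^{\,q_j}).$$
This gives a cyclic sequence of subfields
$$\cdots\subseteq K_j\supseteq V_j\subseteq K_{j+1}\supseteq V_{j+1}\subseteq\cdots .$$
Since $\underline{v_j}\neq\underline{u_{j+1}}$, we have $(p_j,q_j)\neq(1,1)$, and so $V_j\neq L$. Finally, we consider the finite groups
$$N_j=\Aut(L/K_j),\qquad Q_j=\Aut(L/V_j).$$
Both $N_j$ and $N_{j+1}$ are contained in $Q_j$.

\medskip

The next lemma is the descent step.

\medskip

{\bf Lemma 1.2.} Let a circuit in $\cG(L)$ and a subfield $F$ of $L$ be given, and let $E$ be maximal under inclusion among the fields $FK_j$. Then $\cG(E)$ contains a circuit each of whose edges has the form $\underline{hu_j}$ or $\underline{hv_j}$, with $h\in\Aut(E/F)$ and $FK_j=E$.

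\medskip

{\bf Proof.} Consider the cyclic sequence
$$\cdots\subseteq FK_j\supseteq FV_j\subseteq FK_{j+1}\supseteq\cdots. \eqno(1)$$
If all its terms equal $E$, then the given circuit has the required form. Otherwise, take a maximal run of consecutive terms equal to $E$. By maximality of $E$, the equality $FV_j=E$ implies $FK_j=FK_{j+1}=E$. Hence the run has the form $FK_i,FV_i,\ldots,FK_k$, where $i\leq k<i+n$, and both $FV_{i-1}$ and $FV_k$ are proper subfields of $E$.

\medskip

The field $E$ is obtained from $FV_{i-1}$ by adjoining $u_i$, a power of which lies in $V_{i-1}$. Thus $E/FV_{i-1}$ is a non-trivial Kummer extension, and there exists $\sigma\in\Aut(E/F)$ with $\sigma u_i=\zeta u_i$ for a root of unity $\zeta\neq1$. In the same way, there exists $\tau\in\Aut(E/F)$ with $\tau v_k=\zeta' v_k$ for a root of unity $\zeta'\neq 1$. The group $H$ generated by $\sigma$ and $\tau$ is finite, since it fixes $F$.

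\medskip

Let $\gamma$ be the path $\underline{u_i},\underline{v_i},\ldots,\underline{u_k},\underline{v_k}$ in $\cG(E)$, and let $S$ be the union of its $H$-translates. It is enough to show that $S$ contains a circuit. The graph $S$ is connected, because each of $\sigma,\tau$ fixes a vertex of $\gamma$. Suppose that it is a tree. Then $\gamma$ is a geodesic in $S$. Being finite and preserving the types of vertices, $H$ fixes a vertex $x$ of $S$.

\medskip

Now $\sigma$ fixes the geodesic from $[u_i]$ to $x$. By Lemma 1.1 a), this geodesic is trivial or starts with $\underline{u_i}$. Likewise, the geodesic from $[v_k]$ to $x$ is trivial or starts with $\underline{v_k}$. These two edges are the outermost edges of $\gamma$, and they point in opposite directions. Therefore $i=k$ and $x=[u_i]=[v_i]$. By Lemma 1.1 b), $H$ fixes an edge of $\cG(E)$ at $x$. By Lemma 1.1 a), this edge equals both $\underline{u_i}$ and $\underline{v_i}$, which is impossible. $\square$

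\medskip

We will argue by induction on the degree, for all function fields simultaneously. For $d\geq 1$, the inductive hypothesis is
$$\cG_{d-1}(E)\ \text{is a forest for every function field } E. \eqno(\ast_d)$$

\medskip

{\bf Proposition 1.3.} Assume $(\ast_d)$. Then every circuit in $\cG_d(L)$ has the following properties.

a) The fields $K_j$ generate $L$.

b) For every subfield $F$ of $L$, there is an index $j$ with $FK_j=L$.

c) If $K_j\neq L$, then $N_j\neq\{1\}$.

d) No finite subgroup of $\Aut(L)$ intersects all the groups $N_j$ non-trivially.

\medskip

{\bf Proof.} Let $E$ be a proper subfield of $L$. A function in $E$ which has degree at most $d$ in $L$ has degree at most $d/2<d$ in $E$. So, by $(\ast_d)$, no circuit of $\cG_d(L)$ lies in $\cG(E)$. This proves a).

\medskip

Automorphisms of a subfield $E$ preserve the degrees of its elements, whether computed in $E$ or in $L$. Hence the circuit provided by Lemma 1.2 again lies in $\cG_d(L)$. By the previous paragraph, the field $E$ of that lemma equals $L$. This proves b).

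\medskip

For c), let $F$ be a maximal proper subfield of $L$ containing $K_j$. Every term of (1) is equal to $F$ or to $L$. Both values occur, since $FK_j=F$ and b) holds. So there are two consecutive terms equal to $F$ and $L$. Each inclusion in (1) is a Kummer extension, hence $L/F$ is Galois. Then $\{1\}\neq\Aut(L/F)\leq N_j$.

\medskip

For d), let $F$ be the fixed field of a finite group $H\leq\Aut(L)$, and choose $j$ as in b). The group $H\cap N_j$ fixes $FK_j=L$, so it is trivial. $\square$

\vspace{1cm}

\begin{center} {\bf 2. Function fields of small genus} \end{center}

\bigskip

In genus at least two, the group $\Aut(L)$ is finite, and parts c) and d) of Proposition 1.3 contradict each other at once. In genus zero and one this group is infinite, so we must find a suitable finite subgroup.

\medskip

{\bf Proposition 2.1.} Assume $(\ast_d)$, and let $L$ have genus $0$ or $1$. Then $\cG_d(L)$ is a forest.

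\medskip

{\bf Proof.} Let $X$ be the Riemann surface of $L$, and suppose that $\cG_d(L)$ contains a circuit.

\medskip

a) Let the genus be $0$. The sets $U=\{|u_j|<1\}$ and $B=\{|u_j|=1\}$ in $X$ do not depend on $j$. We first check that $U$ is a round disc.

\medskip

By Proposition 1.3 a), the map $\Phi=(u_j)_j:X\to(\mathbb{P}^1)^n$ is birational onto its image $Y$. The involution $\iota(z_j)_j=(1/\bar z_j)_j$ fixes the infinite set $\Phi(B)$ pointwise, so the irreducible curves $Y$ and $\iota(Y)$ coincide. Hence $\iota$ lifts to an antiholomorphic involution $\kappa$ of $X$ with $u_j\circ\kappa=1/\bar u_j$. Every fixed point of $\kappa$ lies in $B$. Conversely, $\kappa$ fixes all but finitely many points of $B$, hence all of them, since $B$ has no isolated points. An antiholomorphic involution of the sphere with a fixed point is the reflection in a circle. Thus $B$ is a circle, and $U$ is one of the two discs bounded by it.

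\medskip

Each $Q_j$ preserves $U$. It is also non-trivial: if $K_j\neq L$, this follows from Proposition 1.3 c), and if $K_j=L$, then $L/V_j$ is a non-trivial Galois extension. Therefore $Q_j$ is a group of rotations about a point $o_j\in U$, and $o_j$ is the only fixed point in $U$ of each of its non-trivial elements.

\medskip

If $K_j\neq L$, then $\{1\}\neq N_j\leq Q_{j-1}\cap Q_j$, so $o_{j-1}=o_j$. If $K_j=L$, then $u_j$ and $v_j$ are conformal bijections $U\to\D$, which $Q_{j-1}$ and $Q_j$ respectively multiply by roots of unity. In this case $o_{j-1}$ is the zero of $u_j$ and $o_j$ is the zero of $v_j$. As $\underline{u_j}\neq\underline{v_j}$, we get $o_{j-1}\neq o_j$.

\medskip

All conformal bijections $U\to\D$ define the same vertex of the first type, so $K_j=L$ for at most one $j\in\Z/n\Z$. But a cyclic sequence $(o_j)$ cannot change its value exactly once. Hence $K_j\neq L$ for all $j$, and all the points $o_j$ coincide. The groups $N_j$ are then non-trivial and generate a finite cyclic group. This contradicts Proposition 1.3 d).

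\medskip

b) Let the genus be $1$. Then $K_j\neq L$, and so $N_j\neq\{1\}$, for every $j$. We first arrange that each $N_j$ contains an element which is not a translation of the torus $X$.

\medskip

Let $R$ be the finite group generated by the translations lying in the groups $N_j$, and let $F$ be its fixed field. If $FK_j=L$, then $N_j\cap R=\{1\}$, so $N_j$ contains a non-translation. By Proposition 1.3 b), we may apply Lemma 1.2 with $E=L$. We obtain a circuit in $\cG_d(L)$ whose groups $N_j$ are conjugate to groups containing a non-translation. We replace our circuit by this one.

\medskip

Choose a fixed point of a non-translation in $N_0$ as the origin of $X$. Every automorphism of $X$ has the form $g(z)=\lambda_gz+b_g$, where $\lambda_g$ belongs to a finite group of roots of unity. Let $W$ be the group of those $g$ for which $b_g$ is a torsion point. Any finite subset of $W$ generates a finite group.

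\medskip

We claim that a finite group $Q\leq\Aut(L)$ containing a non-translation $\alpha\in W$ is contained in $W$. Indeed, let $s=\sum_{h\in Q}b_h$. Summing the identity $b_{gh}=b_g+\lambda_gb_h$ over $h\in Q$ gives
$$|Q|\,b_g=(1-\lambda_g)s\qquad\text{for all } g\in Q.$$
Since $1-\lambda_\alpha$ is an isogeny, the case $g=\alpha$ shows that $s$ is a torsion point. Then every $b_g$ is a torsion point, as claimed.

\medskip

The claim gives $Q_0\leq W$, hence $N_1\leq W$, hence $Q_1\leq W$, and so on around the circuit. So the groups $N_j$ generate a finite group, again contrary to Proposition 1.3 d). $\square$

\medskip

{\bf Remark 2.2.} It is essential that our M\"obius maps preserve the disc. The map $J(z)=\frac12(z+z^{-1})$ is conjugate to $z^2$ in $\mathrm{PSL}(2,\C)$, so the identity $J(z^2)=2J(z)^2-1$ is a relation between M\"obius maps and squaring. It comes from the Klein four-group of rotations of the sphere, for which the analogue of Lemma 1.1 b) fails.

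\vspace{1cm}

\begin{center} {\bf 3. Proof of the Main Theorem} \end{center}

\bigskip

We can now complete the induction.

\medskip

{\bf Proposition 3.1.} For every function field $L$, the graph $\cG(L)$ is a forest.

\medskip

{\bf Proof.} The graphs $\cG_0(E)$ have no edges, so $(\ast_1)$ holds. Assume $(\ast_d)$, and suppose that some $\cG_d(L)$ contains a circuit. By Proposition 2.1, $L$ has genus at least two. Then $K_j\neq L$ for all $j$, so every $N_j$ is non-trivial by Proposition 1.3 c). Since $\Aut(L)$ is finite, this contradicts Proposition 1.3 d). Thus $(\ast_{d+1})$ holds. As every circuit lies in some $\cG_d(L)$, we are done. $\square$

\medskip

We call $w=f_n\circ\cdots\circ f_1$ a {\em reduced word} if $n\geq1$, $f_j\in P_{c_j}\backslash T$, and $c_j\neq c_{j+1}$ for $1\leq j<n$. For such a word, we write $x_0=x$ and $x_j=f_j(x_{j-1})$. These are increasing real analytic functions of $x$, and we regard them as elements of the field of meromorphic germs at $0\in\C$. Holomorphic germs will be called {\em independent} if they are linearly independent over $\Q$ modulo constants.

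\medskip

{\bf Lemma 3.2.} Let $w$ be a reduced word in which all the ratios $c_{j+1}/c_j$ are rational. Put $y=2\pi ic_1x_0$ and $z=2\pi ic_nx_n$. Then $e^z$ is algebraic over $\C(e^y)$, and $y,z$ are independent.

\medskip

{\bf Proof.} Let $u_j=e_{c_j}(x_{j-1})$ and $v_j=e_{c_j}(x_j)$, so that $u_1=e^y$ and $v_n=e^z$. We have $v_j=M_j(u_j)$ with $M_j\in\cM$ and $M_j(0)\neq0$. If $c_{j+1}/c_j=p/q$, then $u_{j+1}^q=v_j^p$. Hence these functions generate a finite extension $L$ of $\C(u_1)$, which proves the first claim.

\medskip

The edges $\underline{u_1},\underline{v_1},\ldots,\underline{u_n},\underline{v_n}$ form a path from $\langle u_1\rangle$ to $\langle v_n\rangle$ in $\cG(L)$. This path does not backtrack: $\underline{u_j}\neq\underline{v_j}$ because $M_j(0)\neq0$, and $\underline{v_j}\neq\underline{u_{j+1}}$ because $c_j\neq c_{j+1}$. By Proposition 3.1, $\langle u_1\rangle\neq\langle v_n\rangle$.

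\medskip

Suppose that $y,z$ are not independent. Since $x_0$ and $x_n$ are real and increasing, $qc_nx_n-pc_1x_0$ is a real constant for some integers $p,q\geq1$. Then $v_n^q=\eta u_1^p$ with $|\eta|=1$, that is, $\langle u_1\rangle=\langle v_n\rangle$. This is a contradiction. $\square$

\medskip

For irrational ratios, we use the following theorem of Ax [A]: {\em if $y_1,\ldots,y_m$, $m\geq1$, are independent holomorphic germs at $0\in\C$, then the field $\C(y_1,\ldots,y_m,e^{y_1},\ldots,e^{y_m})$ has transcendence degree at least $m+1$ over $\C$.}

\medskip

{\bf Lemma 3.3.} For every reduced word $w$, the functions $x$ and $w(x)$ are algebraically independent over $\C$. In particular, $w$ is not affine.

\medskip

{\bf Proof.} Cut $w$ at every place where $c_{j+1}/c_j$ is irrational. This gives $m\geq1$ consecutive blocks, each satisfying the assumption of Lemma 3.2. If the $t$-th block is $f_b\circ\cdots\circ f_a$, put $y_t=2\pi ic_ax_{a-1}$ and $z_t=2\pi ic_bx_b$. Applying Lemma 3.2 in the coordinate $x_{a-1}$, we have

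\smallskip

(i) $e^{z_t}$ is algebraic over $\C(e^{y_t})$;

(ii) $y_t$ and $z_t$ are independent.

\smallskip

\noindent By the choice of the blocks, we also have

\smallskip

(iii) $y_{t+1}=\lambda_tz_t$ with $\lambda_t$ irrational.

\medskip

Let $\Omega_t$ be the field generated over $\C$ by $y_s,z_s,e^{y_s},e^{z_s}$, $1\leq s\leq t$. By (i) and (iii), it is algebraic over the field generated by the $2t+1$ functions
$$y_1,\quad z_1,\ldots,z_t,\quad e^{y_1},\ldots,e^{y_t}. \eqno(2)$$
We show by induction on $t$ that the $2t$ functions $y_1,z_1,\ldots,y_t,z_t$ are independent. By Ax's theorem, this implies that the functions (2) are algebraically independent. The case $t=1$ is (ii). Assume the claim for some $t<m$.

\medskip

First, $y_1,z_1,\ldots,y_t,z_t,y_{t+1}$ are independent. Indeed, in a non-trivial rational relation among them, the coefficient of $y_{t+1}$ would be non-zero. Substituting (iii), we would get a $\C$-linear relation among $1,y_1,z_1,\ldots,z_t$ in which the coefficient of $z_t$ is irrational, hence non-zero. This contradicts the algebraic independence of (2). Ax's theorem now shows that $\Omega_t(e^{y_{t+1}})$ has transcendence degree at least $2t+2$. So $e^{y_{t+1}}$ is transcendental over $\Omega_t$.

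\medskip

Next, suppose that $pz_{t+1}+qy_{t+1}$, with integers $p\neq0$ and $q$, differs by a constant from an integer combination of $y_1,z_1,\ldots,y_t,z_t$. Then $g=\exp(pz_{t+1}+qy_{t+1})$ belongs to $\Omega_t$. By (i), $g$ is algebraic over $\C(e^{y_{t+1}})$, and by (ii), it is not constant. Hence $e^{y_{t+1}}$ is algebraic over $\C(g)\subseteq\Omega_t$, a contradiction. This completes the induction.

\medskip

Finally, $y_1$ and $z_m$ are non-zero multiples of $x$ and $w(x)$, and both occur in (2) for $t=m$. $\square$

\bigskip

{\bf Proof of Theorem 0.1.} The homomorphism is injective on $\Aff$. Every other element of the amalgam can be written as
$$a_ng_na_{n-1}\cdots a_1g_1a_0,$$
where $n\geq1$, $g_j\in P_1\backslash T$, $a_j\in\Aff$, and $a_1,\ldots,a_{n-1}\notin T$. Let $A_j=a_{j-1}\cdots a_0$, let $c_j$ be the slope of $A_j$, and let $f_j=A_j^{-1}g_jA_j\in P_{c_j}\backslash T$. The element acts on $\R$ as $A_{n+1}\circ f_n\circ\cdots\circ f_1$. For $1\leq j<n$, the ratio $c_{j+1}/c_j$ is the slope of $a_j$, which differs from $1$. Thus $f_n\circ\cdots\circ f_1$ is a reduced word. By Lemma 3.3 it is not affine, so the element acts non-trivially. $\square$

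\bigskip

{\bf Proof of Theorem 0.2.} The group $\SO$ acts faithfully. Every other element of the amalgam of the $G_k$ is a product $g_n\cdots g_1$ with $n\geq1$, $g_j\in G_{k_j}\backslash\SO$ and $k_j\neq k_{j+1}$. Lifting each $g_j$ to $P_{k_j}$, we obtain a reduced word. If the product acted trivially on the circle, this word would be a translation, contrary to Lemma 3.3. $\square$

\bigskip

{\bf Proof of Corollary 0.3.} By Theorem 0.2, $\Gamma$ acts without inversions on its Bass--Serre tree. The edge stabilizers are conjugate to $\SO$, and each vertex stabilizer is conjugate into some $G_k$. A subgroup $H$ without non-Abelian free subgroups fixes a vertex, an end, or a pair of ends of the tree [PV]. If $H$ fixes a vertex, then it is virtually solvable by Tits' theorem [Ti], since $G_k$ is a finite central extension of $\PSL$. Otherwise, a subgroup of index at most two fixes an end. In this subgroup, any two elements in the kernel of the translation homomorphism to $\Z$ fix a common edge, so they commute. Hence $H$ is virtually solvable in this case as well.

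\medskip

For the second claim, write $K=\SO$ and use real coefficients. Up to sign, the Euler class is represented by the cocycle
$$c(f,g)=\mathrm{rot}(\tilde f\tilde g)-\mathrm{rot}(\tilde f)-\mathrm{rot}(\tilde g),$$
where $\mathrm{rot}$ is the translation number and $\tilde f,\tilde g$ are arbitrary lifts to $\R$ (see [G]). This cocycle is continuous and vanishes on $K$. So $c\cup c$ defines a relative class in $H^4(\Gamma,K)$. By Theorem 0.2, a classifying space of $\Gamma$ is the union of classifying spaces of the discrete groups $G_k$, glued along that of $K$. By excision, restriction gives an isomorphism
$$H^4(\Gamma,K)\cong\prod_{k\geq1}H^4(G_k,K).$$

By van Est's theorem (see [BW]), the continuous cohomology of $G_k$ is computed by the invariant differential forms on $G_k/K=\D$, so it vanishes in degrees above two. Hence $c\cup c=\delta\beta$ on $G_k$ for a continuous cochain $\beta$. The restriction of $\beta$ to the compact group $K$ is a continuous cocycle, so it equals $\delta\alpha$ for some cochain $\alpha$ on $K$. Extend $\alpha$ to $G_k$ arbitrarily. Then $\beta-\delta\alpha$ vanishes on $K$ and has coboundary $c\cup c$. Thus our relative class is zero in each $H^4(G_k,K)$, and therefore in $H^4(\Gamma,K)$. It follows that the square of the Euler class vanishes in $H^4(\Gamma;\R)$, and hence in $H^4(\Gamma;\Q)$. $\square$

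\vspace{1cm}

{\bf References}

\bigskip

[A] J.Ax, \ On Schanuel's conjectures. \ {\em Ann. of Math.} {\bf 93} (1971), 252--268.

\medskip

[AGM] S.A.Adeleke, A.M.W.Glass, L.Morley, \ Arithmetic permutations. \ {\em J. London Math. Soc.} {\bf 43} (1991), 255--268.

\medskip

[BW] A.Borel, N.Wallach, \ Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups. \ Second edition, Amer. Math. Soc., 2000.

\medskip

[C] S.D.Cohen, \ The group of translations and positive rational powers is free. \ {\em Quart. J. Math. Oxford} {\bf 46} (1995), 21--93.

\medskip

[G] \'E.Ghys, \ Groups acting on the circle. \ {\em Enseign. Math.} {\bf 47} (2001), 329--407.

\medskip

[KMM] T.Kitano, Y.Mitsumatsu, S.Morita, \ Real analytic lift of foliations of Thurston and Tsuboi. \ arXiv:2606.01017.

\medskip

[NY] S.Nariman, M.Yazdi, \ Problem list on foliations and diffeomorphism groups. \ arXiv:2503.18274.

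\medskip

[P] D.Panazzolo, \ $\mathrm{PSL}(2,\C)$, the exponential and some new free groups. \ arXiv:1509.00783.

\medskip

[PV] I.Pays, A.Valette, \ Sous-groupes libres dans les groupes d'automorphismes d'arbres. \ {\em Enseign. Math.} {\bf 37} (1991), 151--174.

\medskip

[Ti] J.Tits, \ Free subgroups in linear groups. \ {\em J. Algebra} {\bf 20} (1972), 250--270.

\medskip

[Ts] T.Tsuboi, \ Foliated cobordism classes of certain foliated $S^1$-bundles over surfaces. \ {\em Topology} {\bf 23} (1984), 233--244.

\medskip

[W] S.White, \ The group generated by $x\mapsto x+1$ and $x\mapsto x^p$ is free. \ {\em J. Algebra} {\bf 118} (1988), 408--422.

\end{document}
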